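\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Po}{\mathcal{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\Gamma}

\title{Chiral extensions from lists of flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cunningham and Pellicer proved that a finite chiral polytope $\K$ with regular facets has a finite chiral extension. We give a short proof of this theorem from the definitions. The flags of our extension are orderings of the two flag orbits of $\K$, and its automorphisms are rearrangements. We also show that the last entry of the Schl\"afli symbol can be made a multiple of any given positive integer.
\end{abstract}

\section{Introduction}

An abstract polytope is \emph{chiral} if it has every possible rotational symmetry and no reflection. Chiral polytopes of high rank are hard to find, and a natural way to look for them is to prescribe their facets. A polytope whose facets are all isomorphic to $\K$ is called an \emph{extension} of $\K$. Several questions about chiral extensions are collected in \cite{problems}.

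A chiral polytope $\K$ can have a chiral extension only if the facets of $\K$ are regular \cite[Proposition 9]{SW}. Schulte and Weiss \cite{free} showed that this condition suffices, but their extension is infinite. Cunningham and Pellicer \cite{CP} then obtained the following result, which we reprove here.

\begin{theorem}\label{main}
Let $\K$ be a chiral $d$-polytope whose facets are regular. Then there is a chiral $(d+1)$-polytope $\Po$ with facets isomorphic to $\K$, and $\Po$ can be taken to be finite if $\K$ is finite.
\end{theorem}

The proof in \cite{CP}, which builds on \cite{higher}, joins two copies of the Cayley graph of $\G(\K)$ by a matching. The matching is defined first along one cycle, then on representatives chosen from a nested family of components, and finally everywhere by means of enantiomorphic words. The resulting permutation group is shown to be the group of a chiral polytope using a lemma on relations, a lemma on intersection conditions, a criterion for permutation representation graphs, and the characterization of rotation groups in \cite{SW}. Montero \cite{Montero} adapted this scheme to obtain, under additional hypotheses on $\K$, extensions whose last Schl\"afli entry is arbitrarily large.

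We work instead with a single copy of $\K$ and with both of its flag orbits. We define one involution, which exchanges two neighboring facets and reflects each of the others, and let it act on lists of flags. Since the involution is made of isomorphisms between facets, the required relations are automatic. Since these isomorphisms fix the base faces of rank at most $d-2$, the intersection condition reduces to the strong flag-connectivity and the chirality of $\K$. None of the four tools above is needed. The only general fact we use is the standard description of flag graphs of polytopes, and we include its proof.

Several ideas are borrowed. The plan of adjoining an involution facet by facet, with choices adapted to the base flag, is that of \cite{CP}; it is related to Neumann's permutational products \cite{Neumann}. Facetwise reflections of two-colored flags are used by Pellicer, Poto\v{c}nik and Toledo \cite{PPT}, and general pairings of facets are the pre-extenders of \cite{CMM}. Our lists are a concrete model of the derived graphs used in \cite{PPT, Mochan}. Checking polytopality by projecting paths to $\K$ is done in \cite{flat}. What we add is the particular involution and the short verification that it allows.

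Section~\ref{SecDef} fixes notation and Section~\ref{SecGraphs} treats flag graphs. Theorem~\ref{main} is proved in Section~\ref{SecMain}. In Section~\ref{SecLast}, which is not needed for that proof, we work out an example and show how to enlarge the last Schl\"afli entry.

\section{Regular and chiral polytopes}\label{SecDef}

We recall the basic notions; see \cite{ARP, SW} for a full account.

A \emph{$d$-polytope} $\K$ is a partially ordered set of \emph{faces}, with a least and a greatest face, in which every maximal chain, or \emph{flag}, has $d+2$ elements. The faces of a flag have \emph{ranks} $-1, 0, \dots, d$, and a face of rank $i$ is an \emph{$i$-face}. There are two further axioms. The \emph{diamond condition} asks for exactly two faces strictly between any two incident faces whose ranks differ by $2$. Thus for $0 \le i \le d-1$, each flag $\Psi$ has a unique \emph{$i$-adjacent} flag $\Psi r_i$, which differs from it just in the $i$-face. \emph{Strong flag-connectivity} asks that any two flags be joined by a sequence of successively adjacent flags, all containing the faces common to the two.

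The maps $r_i$, which we write on the right, are involutions, and $r_i$ commutes with $r_j$ when $|i-j| \ge 2$. Put
\[ W_I := \langle r_i \mid i \in I \rangle, \qquad [k,j] := \{k, k+1, \dots, j\}, \]
so that $W_{[k,j]}$ is trivial when $k>j$. In this notation, strong flag-connectivity says that
\begin{equation}\label{sfc}
\Psi W_I = \{\text{flags having the same $i$-face as $\Psi$ for every $i \notin I$}\}.
\end{equation}
In particular, the $i$-faces correspond to the orbits of $\langle r_j \mid j \ne i \rangle$, and two faces are incident exactly when their orbits meet. Hence an isomorphism between $d$-polytopes is the same thing as a bijection between their flags that commutes with every $r_i$. It is determined by the image of one flag.

A \emph{facet} is a $(d-1)$-face $G$, regarded as the polytope of all faces $H \le G$. We identify the flags of $G$ with the flags of $\K$ that contain $G$. They form one orbit of $W_{[0,d-2]}$.

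The polytope $\K$ is \emph{regular} if its automorphism group $\G(\K)$ is transitive on flags, in which case its facets are regular too. It is \emph{chiral} if $\G(\K)$ has two orbits on flags and adjacent flags always lie in different orbits; this forces $d \ge 3$. In either case the cycles of $r_{i-1}r_i$ have a common length $p_i$, and $\{p_1, \dots, p_{d-1}\}$ is the \emph{Schl\"afli symbol} of $\K$.

Suppose that $\K$ is chiral, and color its two flag orbits \emph{white} and \emph{black}. Every facet has a white flag, so all facets are isomorphic. Moreover, $(\Psi\gamma)u = (\Psi u)\gamma$ for $\gamma \in \G(\K)$ and $u \in W_{[0,d-1]}$. Therefore, for $u, v \in W_{[0,d-1]}$,
\begin{equation}\label{rigid}
\text{if $\Psi u = \Psi v$, then $u$ and $v$ agree on all flags of the color of $\Psi$.}
\end{equation}

\section{Flag graphs}\label{SecGraphs}

The \emph{flag graph} of a polytope has the flags as its vertices, with an edge labeled $i$ between $\Psi$ and $\Psi r_i$. Garza-Vargas and Hubard \cite{GH} characterized these graphs by their path intersection property. We need one direction of their result, and we prove it only to keep the paper self-contained.

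\begin{proposition}[\cite{GH}]\label{pip}
Let $r_0, \dots, r_d$ be involutions without fixed points on a nonempty set $Y$. Suppose that they generate a transitive group, that $r_i$ commutes with $r_j$ when $|i-j| \ge 2$, and that
\begin{equation}\label{int}
yW_{[0,j]} \cap yW_{[k,d]} \subseteq yW_{[k,j]}
\end{equation}
for all $y \in Y$, $0 \le j \le d-1$ and $1 \le k \le d$. Then $Y$ can be identified with the set of flags of a $(d+1)$-polytope so that each $r_i$ is $i$-adjacency.
\end{proposition}

\begin{proof}
For $0 \le i \le d$, let $y_i$ be the orbit of $y$ under $W_{[0,i-1]}W_{[i+1,d]}$; the two factors commute. Take these orbits, labeled by $i$, as the $i$-faces. Put $y_i < z_j$ if $i<j$ and the two orbits meet, and adjoin a least and a greatest face.

First, if proper faces satisfy $E_1 < E_2$, \dots, $E_{s-1} < E_s$, then they have a common point. Indeed, by induction take $y \in E_1 \cap \dots \cap E_{s-1}$, and let $i$ be the rank of $E_{s-1}$. Some point $yba$ lies in $E_s$, where $b \in W_{[i+1,d]}$ and $a \in W_{[0,i-1]}$, and then $yb$ lies in all $s$ faces. So $<$ is transitive and, omitting the two adjoined faces, the maximal chains are the sets $\{y_0, \dots, y_d\}$.

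Second, if $y_i = z_i$ for all $i \in I$, then $z \in yW_{[0,d] \setminus I}$. This is clear for $|I| \le 1$. Otherwise let $h<i$ be the two largest elements of $I$. Induction, applied to $I \setminus \{i\}$, gives $z = yab$ with $a \in W_{[0,h-1] \setminus I}$ and $b \in W_{[h+1,d]}$. Also $z = yce$ with $c \in W_{[0,i-1]}$ and $e \in W_{[i+1,d]}$. The claim follows, because
\[ ze^{-1} \in yaW_{[0,i-1]} \cap yaW_{[h+1,d]} \subseteq yaW_{[h+1,i-1]}. \]

With $I = [0,d]$, the second claim shows that distinct points give distinct maximal chains. With $I = [0,d] \setminus \{i\}$, it shows that exactly two maximal chains agree with that of $y$ outside rank $i$, namely those of $y$ and $yr_i$. This gives the diamond condition and identifies $r_i$ with $i$-adjacency. For general $I$, the claim is strong flag-connectivity.
\end{proof}

\section{Chiral extensions of chiral polytopes}\label{SecMain}

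Throughout this section, $\K$ is a chiral $d$-polytope whose facets are regular. Fix a white flag $\Phi = \{F_{-1}, F_0, \dots, F_d\}$ and put $\Phi' := \Phi r_{d-1}$. Let $F$ and $F'$ be the facets in $\Phi$ and $\Phi'$. By the diamond condition, no other facet contains $F_{d-2}$.

The facets of $\K$ are regular and isomorphic, so any flag of a facet is taken to any flag of a facet by a unique isomorphism between those facets. We may therefore define a map $r_d$ on the flags of $\K$, one facet at a time.

\begin{itemize}
\item \emph{Exchange $F$ and $F'$.} On the flags of $F$, let $r_d$ be the isomorphism $F \to F'$ that takes $\Phi$ to $\Phi'$. On the flags of $F'$, let it be the inverse isomorphism.
\item \emph{Reflect every other facet $G$.} Those $F_i$ that lie in $G$ form a chain of faces of rank at most $d-3$. Extend this chain to a flag $\Psi_G$ of $G$. On the flags of $G$, let $r_d$ be the automorphism of $G$ that takes $\Psi_G$ to $\Psi_G r_{d-2}$.
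\end{itemize}

\begin{lemma}\label{inv}
The map $r_d$ is an involution, and
\begin{itemize}
\item[(a)] it commutes with $r_0, \dots, r_{d-2}$;
\item[(b)] it exchanges the white flags with the black flags;
\item[(c)] for each $i \le d-2$, it preserves the set of flags that contain $F_i$.
\end{itemize}
\end{lemma}

\begin{proof}
The automorphism used on $G$ exchanges $\Psi_G$ and $\Psi_G r_{d-2}$, so its square fixes a flag and is trivial. Hence $r_d$ is an involution. Part (a) holds because $r_d$ is an isomorphism on each facet.

Each facet has a distinguished flag ($\Phi$, $\Phi'$ or $\Psi_G$) that $r_d$ sends to an adjacent flag. So $r_d$ changes the color of that flag, and by (a) and connectivity it changes the color of every flag of the facet. This proves (b). If $i \le d-2$ and $F_i$ lies in the facet, then the distinguished flag and its image both contain $F_i$. The isomorphism used on that facet therefore fixes $F_i$, which proves (c).
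\end{proof}

We now describe the extension. Each color class has $n := |\G(\K)|$ flags. Fix a set of $n$ \emph{positions}, where $n$ may be infinite. A \emph{white list} is a bijection from the positions to the white flags, that is, a list in which every white flag appears exactly once. \emph{Black lists} are defined likewise. Each of $r_0, \dots, r_d$ acts on lists entry by entry, exchanging white lists with black lists. Choose any list, and let $Y$ be its orbit under $\langle r_0, \dots, r_d \rangle$.

When $\K$ is finite there are only $2 \cdot n!$ lists, so Theorem~\ref{main} is a consequence of the following.

\begin{theorem}\label{ext}
The set $Y$, with the adjacencies $r_0, \dots, r_d$, is the set of flags of a chiral $(d+1)$-polytope $\Po$ whose facets are isomorphic to $\K$.
\end{theorem}

\begin{proof}
Let $A \in Y$, and let $\Theta$ be whichever of $\Phi$ and $\Phi'$ appears in $A$. In both cases $\Theta$ contains $F_0, \dots, F_{d-2}$, and $\Theta r_d = \Theta r_{d-1}$. All entries of $A$ have the same color, so (\ref{rigid}) gives
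\begin{equation}\label{entry}
Au = Av \iff \Theta u = \Theta v \qquad \text{for } u, v \in W_{[0,d-1]}.
\end{equation}

\emph{Polytopality.} We apply Proposition~\ref{pip}. The $r_i$ fix no list, since they change its color, and the commutation relations hold by Lemma~\ref{inv}(a). To check (\ref{int}), suppose that $Au = Aw$, where $u \in W_{[0,j]}$, $w \in W_{[k,d]}$ and $j \le d-1$. Then $\Theta u = \Theta w$.

Suppose first that $k \le d-1$. For $i>j$, the flag $\Theta u$ has the same $i$-face as $\Theta$. For $i<k$, each of $r_k, \dots, r_d$ preserves the set of flags containing $F_i$ (for $r_d$ this is Lemma~\ref{inv}(c)), so $\Theta w$ has the same $i$-face as $\Theta$. By (\ref{sfc}) we get $\Theta u = \Theta v$ for some $v \in W_{[k,j]}$. Then $Au = Av$ by (\ref{entry}), as required.

If $k = d$, we only have to rule out $w = r_d$. In that case $\Theta u = \Theta r_d = \Theta r_{d-1}$, so $Ar_d = Au = Ar_{d-1}$ by (\ref{entry}). Thus $r_d$ and $r_{d-1}$ agree on all flags of one color. Both are involutions that exchange the colors, so they agree on all flags of $\K$. By Lemma~\ref{inv}(a), $r_{d-1}$ then commutes with all of $r_0, \dots, r_{d-1}$, and so it is an automorphism of $\K$ taking $\Phi$ to an adjacent flag. This contradicts the chirality of $\K$. Hence $Y$ is the set of flags of a $(d+1)$-polytope $\Po$.

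\emph{Facets.} The facet of $\Po$ in the flag $A$ has flag set $AW_{[0,d-1]}$. By (\ref{entry}), the map $Au \mapsto \Theta u$ is a bijection from this set to the flags of $\K$. It commutes with $r_0, \dots, r_{d-1}$, so the facet is isomorphic to $\K$.

\emph{Chirality.} If $A, B \in Y$ have the same color, then some permutation of the positions turns $A$ into $B$. Permuting positions commutes with the entrywise action of every $r_i$. This permutation therefore maps the orbit $Y$ onto itself and is an automorphism of $\Po$. So $\G(\Po)$ can move any list in $Y$ to any other of the same color. But $\Po$ is not regular, because its facets are not. Its flag orbits are therefore exactly the two colors. Adjacent flags have different colors, so $\Po$ is chiral.
\end{proof}

\section{The last entry of the Schl\"afli symbol}\label{SecLast}

The last Schl\"afli entry of $\Po$ is the length of the cycle of $r_d r_{d-1}$ through a white list. In other words, it is the order of $r_d r_{d-1}$ on the white flags of $\K$, so it can be found without building $\Po$.

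As an example, let $\K$ be the toroidal map $\{4,4\}_{(2,1)}$. Its graph is the complete graph on the vertices $0, \dots, 4$, and its five squares, coherently oriented, are
\[ 0132, \qquad 1034, \qquad 0423, \qquad 0214, \qquad 1243. \]
Write $xy$ for the white flag formed by the vertex $x$, the edge $\{x,y\}$, and the square in which $y$ follows $x$. Take $\Phi = 01$. Then $r_3$ maps the first square to the second by sending $0, 1, 3, 2$ to $0, 1, 4, 3$, and it reflects the third and fourth squares in their diagonals through $0$. On the fifth square we choose the diagonal through $1$. The permutation $r_3r_2$ fixes $01$ and $10$, and acts on the other white flags as
\[ (02,04,03)(12,13,14)(20,30,40)(21,41,31)(23,24,34)(32,43,42). \]
So $\Po$ has Schl\"afli symbol $\{4,4,3\}$. The extension of this map given in \cite[Section 5]{CP} has symbol $\{4,4,6\}$, so the two constructions produce different polytopes.

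Adding a cyclic coordinate to the flags, a device also used in \cite{Montero, PPT}, makes the last entry as large as we like. The additional hypotheses of \cite{Montero} are not needed.

\begin{theorem}
Let $\K$ be a finite chiral $d$-polytope whose facets are regular, and let $m$ be a positive integer. Then $\K$ has a finite chiral extension whose last Schl\"afli entry is divisible by $m$. In particular, $\K$ has infinitely many non-isomorphic finite chiral extensions.
\end{theorem}

\begin{proof}
Let $\delta(\Psi)$ be $1$ if $\Psi$ contains $F$, let it be $-1$ if $\Psi$ contains $F'$, and let it be $0$ otherwise. On pairs $(\Psi, a)$, where $\Psi$ is a flag of $\K$ and $a \in \mathbb{Z}_m$, define
\[ (\Psi, a) r_i := (\Psi r_i, a) \quad (i \le d-1), \qquad (\Psi, a) r_d := (\Psi r_d,\, a + \delta(\Psi)). \]
We have $\delta(\Psi r_d) = -\delta(\Psi)$, and $\delta(\Psi r_i) = \delta(\Psi)$ for $i \le d-2$. So $r_d$ is still an involution that commutes with $r_0, \dots, r_{d-2}$.

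Give each pair the color of its flag. Use lists with $mn$ positions, containing every pair of one color exactly once, and let $Y$ be an orbit of such lists. For $A \in Y$, let $\Theta$ be whichever of $\Phi$ and $\Phi'$ appears as a first coordinate in $A$. Then (\ref{entry}) still holds, since $W_{[0,d-1]}$ does not change second coordinates. Reading first coordinates, we see that $Au = Aw$ still implies $\Theta u = \Theta w$, and that $Ar_d = Ar_{d-1}$ still implies $r_d = r_{d-1}$ on the flags of $\K$. Two lists of the same color still differ by a permutation of positions. The proof of Theorem~\ref{ext} therefore applies, and gives a finite chiral extension of $\K$.

If $q$ is its last Schl\"afli entry, then $(r_d r_{d-1})^q$ fixes a white list, and hence fixes its entry $(\Phi, 0)$. Since $(\Phi, a) r_d r_{d-1} = (\Phi, a+1)$, it follows that $m$ divides $q$.
\end{proof}

\begin{thebibliography}{99}

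\bibitem{flat}
G. Cunningham, Flat extensions of abstract polytopes, arXiv:2001.07677.

\bibitem{CMM}
G. Cunningham, E. Moch\'an, A. Montero, Cayley extensions of maniplexes and polytopes, arXiv:2305.11843.

\bibitem{CP}
G. Cunningham, D. Pellicer, Chiral extensions of chiral polytopes, \emph{Discrete Math.} \textbf{330} (2014), 51--60; arXiv:1307.7007.

\bibitem{GH}
J. Garza-Vargas, I. Hubard, Polytopality of maniplexes, \emph{Discrete Math.} \textbf{341} (2018), 2068--2079; arXiv:1604.01164.

\bibitem{ARP}
P. McMullen, E. Schulte, \emph{Abstract Regular Polytopes}, Cambridge University Press, 2002.

\bibitem{Mochan}
E. Moch\'an, Polytopality of 2-orbit maniplexes, arXiv:2309.15791.

\bibitem{Montero}
A. Montero, On the Schl\"afli symbol of chiral extensions of polytopes, \emph{Discrete Math.} \textbf{344} (2021); arXiv:2003.02933.

\bibitem{Neumann}
B. H. Neumann, Permutational products of groups, \emph{J. Austral. Math. Soc.} \textbf{1} (1960), 299--310.

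\bibitem{higher}
D. Pellicer, A construction of higher rank chiral polytopes, \emph{Discrete Math.} \textbf{310} (2010), 1222--1237.

\bibitem{problems}
D. Pellicer, Developments and open problems on chiral polytopes, \emph{Ars Math. Contemp.} \textbf{5} (2012), 333--354.

\bibitem{PPT}
D. Pellicer, P. Poto\v{c}nik, M. Toledo, An existence result on two-orbit maniplexes, \emph{J. Combin. Theory Ser. A} \textbf{166} (2019), 226--253; arXiv:1812.04148.

\bibitem{SW}
E. Schulte, A. I. Weiss, Chiral polytopes, in \emph{Applied Geometry and Discrete Mathematics}, DIMACS Ser. Discrete Math. Theoret. Comput. Sci. \textbf{4} (1991), 493--516.

\bibitem{free}
E. Schulte, A. I. Weiss, Free extensions of chiral polytopes, \emph{Canad. J. Math.} \textbf{47} (1995), 641--654.

\end{thebibliography}
\end{document}
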